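\documentclass[aps,prd,nofootinbib,notitlepage,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}
\allowdisplaybreaks[1]
\newcommand*{\D}{{\rm d}}
\newcommand*{\mpl}{M_{\rm Pl}}
\newcommand*{\cJ}{{\cal J}}
\newcommand*{\cK}{{\cal K}}
\newcommand*{\cG}{{\cal G}}
\newcommand*{\cB}{{\cal B}}
\newcommand*{\tp}{\widetilde p}
\newcommand*{\trho}{\widetilde\rho}
\newcommand*{\tT}{\widetilde T}

\begin{document}
\title{Surface pressure of stars disformally coupled to a scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the conditions that hold at the surface of a star whose matter couples to a metric with derivative-dependent conformal and disformal factors. The gravitational sector is a general Horndeski theory, and neither shift symmetry nor any spacetime symmetry is assumed. We do not define the surface by the vanishing of a pressure, and we allow the normal derivative of the scalar field to jump. The surface pressures in the two frames are then given exactly by integrals, taken across the jump, of one function fixed by the vacuum equations. For a noncharacteristic surface, the Jordan-frame pressure vanishes if and only if there is no jump. The same is true in the Horndeski frame unless the normal derivative reverses its sign. This extends the disformal invariance of a zero-pressure surface, known for static spherical stars, to rotating, deformed, and time-dependent bodies. The field equations do not, however, force the pressure or the density to vanish at the surface. We give a sign criterion under which they do, and construct two families of asymptotically flat stars for which they do not. In one family the scalar field is canonical, and the pressure is strictly positive in both frames up to and including the surface.
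\end{abstract}
\maketitle

\section{Introduction}

The discovery of cosmic acceleration~\cite{SN} has motivated many theories in which a scalar field $\phi$ takes part in the gravitational interaction. Matter in such a theory may respond to the disformal metric~\cite{Bekenstein}
\begin{align}
\widetilde g_{\mu\nu}=\Omega(\phi,X)g_{\mu\nu}+\Gamma(\phi,X)\phi_\mu\phi_\nu,
\label{disf}
\end{align}
with $\phi_\mu:=\partial_\mu\phi$ and $X:=-g^{\mu\nu}\phi_\mu\phi_\nu/2$. The dependence on $X$ is of particular interest. The main class of quadratic degenerate higher-order scalar-tensor (DHOST) theories is equivalent to the Horndeski theory~\cite{Horndeski} for $g_{\mu\nu}$ with matter coupled in this way~\cite{DHOST} (see Ref.~\cite{Review} for a review). We refer to $g_{\mu\nu}$ and $\widetilde g_{\mu\nu}$ as the Horndeski- and Jordan-frame metrics.

An $X$-dependent coupling makes gravity sensitive to the local density of matter and its gradient~\cite{Breaking,BraxValageas}, so stars are a natural place to look for its effects. Relativistic stars with $X$-independent couplings were constructed in Ref.~\cite{MinamitsujiSilva}, and stars in DHOST theories in, e.g., Refs.~\cite{KobayashiHiramatsu,DHOSTstars}. The surface is usually defined by the vanishing of the pressure, and $X$ is taken to be continuous there (see, e.g., Ref.~\cite{KobayashiHiramatsu}).

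Minamitsuji~\cite{Minamitsuji} pointed out that this definition may depend on the frame, and gave a condition on the coupling under which it does not. Ikeda, Iyonaga, and Kobayashi~\cite{IIK} went further for static and spherically symmetric stars in shift-symmetric theories. Starting from a surface at which the Horndeski-frame radial pressure vanishes, and treating the scalar gradient as continuous, they argued that the density and the tangential pressure vanish as well. The disformal invariance of that surface then follows.

Junction conditions for the Horndeski theory were obtained in Ref.~\cite{PadillaSivanesan}, and Ref.~\cite{Racsko} showed that they can be defined unambiguously in a general variational theory. Sharp matter boundaries have also been examined in theories with auxiliary fields. Feng, Mukohyama, and Carloni~\cite{FMC} argued that in such theories one should match in the Einstein frame and let the Jordan-frame metric jump. We adopt the same point of view, although our scalar field is dynamical and its gradient is not in general an algebraic function of the matter variables.

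In this paper, we define the surface as the boundary of the region occupied by matter and calculate the pressure there. Our main result, Eqs.~\eqref{sumW}, \eqref{sumP}, and~\eqref{sumPt}, is exact and requires no symmetry. It yields a necessary and sufficient condition for a surface to have zero pressure, and contains the invariance found in Ref.~\cite{IIK} as a special case. It also shows that there is a second kind of surface, with nonzero density and pressure, which the usual definition excludes. We prove that stars with such surfaces exist, both in the model studied numerically in Ref.~\cite{IIK} and in a theory with a canonical scalar field.

The plan of the paper is as follows. Section~\ref{sec:general} derives the surface conditions and applies them to fluids. Section~\ref{sec:k} specializes to k-essence and constructs complete stellar solutions. We conclude in Sec.~\ref{sec:concl}. Two derivations are given in the appendices.

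\section{Stars disformally coupled to a Horndeski scalar field}\label{sec:general}

We first relate the matter stresses in the two frames, and then integrate the field equations across the boundary of the star.

\subsection{Field equations}

The action is
\begin{align}
S=S_{\rm grav}[g_{\mu\nu},\phi]+S_{\rm m}[\widetilde g_{\mu\nu},\psi_{\rm m}],
\end{align}
where $S_{\rm grav}$ is the Horndeski action with smooth functions $G_2,\dots,G_5$ of $\phi$ and $X$. We need only that it is covariant and has second-order field equations. We take $\Omega>0$, $\Omega-2X\Gamma>0$, and $\Omega-X\Omega_X+2X^2\Gamma_X\neq0$, so that the map~\eqref{disf} preserves the signature and is locally invertible.

Following Ref.~\cite{IIK}, define
\begin{align}
\cG^{\mu\nu}&:=-\frac{2}{\sqrt{-g}}\frac{\delta S_{\rm grav}}{\delta g_{\mu\nu}},&
{\cal F}_\phi&:=\frac{1}{\sqrt{-g}}\frac{\delta S_{\rm grav}}{\delta\phi},\notag\\
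T^{\mu\nu}&:=\frac{2}{\sqrt{-g}}\frac{\delta S_{\rm m}}{\delta g_{\mu\nu}},&
\tT^{\mu\nu}&:=\frac{2}{\sqrt{-\widetilde g}}\frac{\delta S_{\rm m}}{\delta\widetilde g_{\mu\nu}}.
\end{align}
The field equations are
\begin{align}
\cG^{\mu\nu}=T^{\mu\nu},\qquad {\cal F}_\phi=\nabla_\mu W^\mu-Z.
\label{eom}
\end{align}
Since $\partial X/\partial g_{\mu\nu}=\phi^\mu\phi^\nu/2$ and $\partial X/\partial\phi_\mu=-\phi^\mu$, the chain rule gives
\begin{align}
T^{\mu\nu}&=\cJ\bigl(\Omega\tT^{\mu\nu}+\Theta\phi^\mu\phi^\nu\bigr),\label{T}\\
W^\mu&=\cJ\bigl(\Gamma\tT^{\mu\nu}\phi_\nu-\Theta\phi^\mu\bigr),\label{W}\\
Z&=\tfrac12\cJ\tT^{\mu\nu}(\Omega_\phi g_{\mu\nu}+\Gamma_\phi\phi_\mu\phi_\nu),
\end{align}
where
\begin{align}
\cJ&:=\sqrt{\widetilde g/g}=\Omega^{3/2}(\Omega-2X\Gamma)^{1/2},\\
\Theta&:=\tfrac12\tT^{\mu\nu}(\Omega_Xg_{\mu\nu}+\Gamma_X\phi_\mu\phi_\nu).
\end{align}
Indices of $\tT^{\mu\nu}$ are lowered with $\widetilde g_{\mu\nu}$, and the others with $g_{\mu\nu}$. The terms containing $\Theta$ cancel in the combination
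\begin{align}
\cJ\,\tT^\mu{}_\nu=T^\mu{}_\nu+W^\mu\phi_\nu.
\label{key}
\end{align}
The stresses on a hypersurface in the two frames are therefore related through the flux of $W^\mu$ across it.

\subsection{Basic equations near a timelike hypersurface}

Let $\Sigma$ be the boundary of the star, assumed smooth and timelike in both metrics. In Gaussian normal coordinates for $g_{\mu\nu}$,
\begin{align}
\D s^2=\D y^2+h_{ab}(y,x)\D x^a\D x^b,
\end{align}
matter occupies $y<0$ and the region $y>0$ is empty. A dot denotes $\partial_y$, and we write
\begin{align}
Q^A:=(h_{ab},\phi),\qquad v:=\dot\phi.
\end{align}
The limits $y\to\pm0$ carry subscripts $\pm$, and $[f]:=f_+-f_-$.

We assume that the fields are smooth for $y\neq0$, that $Q^A$ is continuous, and that $\dot Q^A$ and $\tT^{\mu\nu}$ extend continuously to $\Sigma$ from each side. The same is assumed of their tangential derivatives. Thus $\Sigma$ carries no layer of matter, but $\dot Q^A$ may jump. Because $X=-(h^{ab}\phi_a\phi_b+v^2)/2$, the Jordan-frame metric may jump too. Matter couples only to its interior value.

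Let $E_A:=\delta S_{\rm grav}/\delta Q^A$, that is, $E^{ab}=-\sqrt{-h}\,\cG^{ab}/2$ and $E_\phi=\sqrt{-h}\,{\cal F}_\phi$. We call $Q^A$ and its tangential derivatives the intrinsic data. Appendix~\ref{app:structure} shows that there is a function $\Lambda$ of the intrinsic data and of the undifferentiated $\dot Q^A$ such that, with $\pi_A:=\partial\Lambda/\partial\dot Q^A$,
\begin{align}
E_A&=-\partial_y\pi_A+R_A,\label{evol}\\
\sqrt{-h}\,\cG^y{}_y&=\dot Q^A\pi_A-\Lambda,\label{ham}\\
\sqrt{-h}\,\cG^y{}_a&=\pi_\phi\phi_a-2D_b\pi^b{}_a+C_a.\label{mom}
\end{align}
Here $D_a$ is the covariant derivative of $h_{ab}$, $R_A$ contains at most one $y$ derivative of each field, and $C_a$ depends only on the intrinsic data.

Equation~\eqref{evol} has a distributional meaning even when $\dot Q^A$ jumps. Integrating the $(ab)$ and scalar equations~\eqref{eom} across $\Sigma$, we obtain
\begin{align}
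[\pi^{ab}]=0,\qquad [\pi_\phi]=\sqrt{-h}\,W,\qquad W:=W^y_-.
\label{junction}
\end{align}
These are the junction conditions of Refs.~\cite{PadillaSivanesan,Racsko}, with a scalar source supplied by the bulk matter. Any smoothing of the boundary in which the remaining terms stay bounded gives the same conditions in the thin limit.

Now fix a point of $\Sigma$, together with the intrinsic data there, and put $M_{AB}:=\partial^2\Lambda/\partial\dot Q^A\partial\dot Q^B$. The six equations $\pi^{ab}=\pi^{ab}_+$ constrain the seven variables $\dot Q^A$. We assume that they define a curve $\dot h_{ab}(v)$ joining $\dot Q^A_-$ to $\dot Q^A_+$, along which the metric block $M_{hh}$ is invertible. If $G_5=0$, then $\pi^{ab}$ is affine in $\dot h_{ab}$, and invertibility alone guarantees the existence of the curve. If $G_5\neq0$, the assumption also says that the two sides lie on the same root of these equations.

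Along the curve we define
\begin{align}
\cK(v):=\frac{1}{\sqrt{-h}}\frac{\D\pi_\phi}{\D v}
=\frac{M_{\phi\phi}-M_{\phi h}M_{hh}^{-1}M_{h\phi}}{\sqrt{-h}}.
\label{K}
\end{align}
This function is fixed by $S_{\rm grav}$ and the exterior fields. It does not involve $\Omega$, $\Gamma$, or the equation of state. Since $\sqrt{-h}\,\cK=\det M/\det M_{hh}$, it vanishes exactly when the vacuum equations cannot be solved for $\ddot Q^A$. We call the surface \emph{noncharacteristic} if $\cK\neq0$ on the closed interval between $v_-$ and $v_+$. For a canonical scalar field in Einstein gravity $\cK=-1$, and both assumptions hold automatically.

\subsection{The surface of a star}

Let $P_n:=T^y{}_y$ and $\widetilde P_n:=\tT^y{}_y$. In this subsection these and all other matter quantities, including $\cJ$, are evaluated at $y\to-0$. The second of Eqs.~\eqref{junction} reads
\begin{align}
W=\int_{v_-}^{v_+}\cK\,\D v.
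\label{sumW}
\end{align}
Along the curve $\D\pi^{ab}=0$, so Eq.~\eqref{ham} gives
\begin{align}
\D\bigl(\sqrt{-h}\,\cG^y{}_y\bigr)=\dot Q^A\D\pi_A=\sqrt{-h}\,v\cK\,\D v.
\end{align}
The field equations set $\cG^y{}_y$ equal to $P_n$ at $v_-$ and to zero at $v_+$. Hence
\begin{align}
P_n=-\int_{v_-}^{v_+}v\,\cK\,\D v.
\label{sumP}
\end{align}
As $[\pi^{ab}]=0$ everywhere on $\Sigma$, the jump of Eq.~\eqref{mom} gives $T^y{}_a=-W\phi_a$. Inserting these results into Eq.~\eqref{key}, we find $\tT^y{}_a=0$ and
\begin{align}
\cJ\widetilde P_n=P_n+v_-W=-\int_{v_-}^{v_+}(v-v_-)\,\cK\,\D v.
\label{sumPt}
\end{align}
In the Jordan frame there is thus no energy flux or shear stress across $\Sigma$, and $\widetilde P_n$ is a principal pressure. Equations~\eqref{sumW}, \eqref{sumP}, and~\eqref{sumPt} hold at each point of $\Sigma$, for any matter and any shape or motion of the star.

Suppose now that the surface is noncharacteristic. Then $w:=\int_v^{v_+}\cK\,\D v'$ is monotonic in $v$. An integration by parts turns Eq.~\eqref{sumPt} into $\cJ\widetilde P_n=-\int_0^W(w/\cK)\D w$, and the mean value theorem gives
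\begin{align}
P_n=-\bar v\,W,\qquad \cJ\widetilde P_n=-\frac{W^2}{2\bar\cK}.
\label{mean}
\end{align}
Here $\bar\cK$ is a value taken by $\cK$ on the interval, and $\bar v$ lies strictly between $v_-$ and $v_+$ whenever they differ. By Eq.~\eqref{sumW}, $W$ vanishes only if $v_-=v_+$. We have therefore shown that \emph{at a noncharacteristic surface}
\begin{align}
\widetilde P_n=0\iff W=0\iff[v]=0.
\label{criterion}
\end{align}
\emph{These conditions imply $P_n=0$, and are implied by it if $v_+v_-\geq0$. When they fail, $\widetilde P_n$ has the sign of $-\cK$.}

Apart from a reversal of the sign of $v$, there are thus only two possibilities. Either the pressure vanishes in both frames, in which case $\dot Q^A$, $X$, and $\widetilde g_{\mu\nu}$ are continuous, or it vanishes in neither and $X$ jumps. This is the general form of the disformal invariance of the stellar surface.

In the first case $\tT^{y\nu}=0$, and Eq.~\eqref{W} reduces $W=0$ to
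\begin{align}
v\,\Theta=0.
\label{Theta}
\end{align}
To compare with Ref.~\cite{IIK}, let $U^\mu$ be the four-velocity of matter, normalized with $\widetilde g_{\mu\nu}$, and define
\begin{align}
\alpha:=-\tfrac12U^\mu U^\nu(\Omega_Xg_{\mu\nu}+\Gamma_X\phi_\mu\phi_\nu).
\end{align}
For a conformal coupling, $\alpha=\Omega_X/2\Omega$. For a static spherical star with tangential pressure $\widetilde P_\perp$, Eq.~\eqref{Theta} becomes
\begin{align}
v\left(\alpha\trho-\frac{\Omega_X}{\Omega}\widetilde P_\perp\right)=0.
\end{align}
Even at a zero-pressure surface, the junction conditions constrain only this combination of the density and the tangential pressure. If the combination is nonzero, the surface must be of the second kind.

The second kind has a familiar analog. At the surface of a liquid dielectric the normal electric field jumps, and the fluid pressure balances the resulting difference of Maxwell stresses~\cite{LL}. Here $W^\mu$ plays the role of the polarization.

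\subsection{Fluid stars}

Consider a perfect fluid, $\tT^{\mu\nu}=(\trho+\tp)U^\mu U^\nu+\tp\,\widetilde g^{\mu\nu}$. Using $\widetilde g^{\mu\nu}\phi_\nu=\phi^\mu/(\Omega-2X\Gamma)$ and
\begin{align}
\Theta=-\alpha(\trho+\tp)+\left(\frac{\cJ_X}{\cJ}+\frac{\Gamma}{\Omega-2X\Gamma}\right)\tp,
\end{align}
we can write Eq.~\eqref{W} as
\begin{align}
W^\mu&=\bigl\{\cJ\alpha(\trho+\tp)-\cJ_X\tp\bigr\}\phi^\mu\notag\\
&\quad+\cJ\Gamma(\trho+\tp)(U^\nu\phi_\nu)U^\mu.
\label{Wfluid}
\end{align}
On $\Sigma$, the condition $\tT^y{}_a=0$ gives $(\trho+\tp)U^y=0$, so that $\widetilde P_n=\tp$. At a noncharacteristic surface, Eq.~\eqref{mean} then becomes
\begin{align}
\tp=-\frac{\cJ v_-^2}{2\bar\cK}\left\{\alpha(\trho+\tp)-\frac{\cJ_X}{\cJ}\tp\right\}^2.
\label{fluid}
\end{align}
This replaces the usual boundary condition $\tp=0$. For a small jump and $|\tp|\ll\trho$, it reduces to $\tp\simeq-\cJ v^2\alpha^2\trho^{\,2}/2\cK$. The quadratic dependence on the density is the one expected from the density-gradient force in the weak-field limit of DHOST theories~\cite{Breaking,Review}.

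Suppose that $v_-\alpha\neq0$. The consequences of Eq.~\eqref{fluid} depend on the sign of $\cK$.

If $\cK>0$, the surface pressure cannot be positive. For a fluid that cannot sustain tension, it follows that $\tp=\trho=0$. The whole energy-momentum tensor then vanishes on $\Sigma$ in both frames. This is the conclusion of Ref.~\cite{IIK}, obtained here without assuming symmetry, continuity of $X$, or zero surface pressure.

If $\cK<0$, every surface of nonzero density has strictly positive pressure. This applies to all self-bound fluids, whose density remains finite at zero pressure.

For $\cK<0$, a surface of zero density can be impossible even when the fluid is not self-bound. Consider a static spherical star, with $\tp\propto\trho^{\,\gamma}$ at low density and $\gamma>1$, and suppose that $\trho\to0$ at a noncharacteristic surface. Appendix~\ref{app:smooth} shows that, as $y\to-0$,
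\begin{align}
\int_0^{\tp}\frac{\D\tp}{\trho+\tp}
+\left\{\frac{\cJ v^2\alpha^2}{\cK}+o(1)\right\}\trho
=\{g_s+o(1)\}|y|,
\label{smooth}
\end{align}
where $g_s:=(\partial_y\ln\sqrt{-\widetilde g_{tt}})_+$ is positive if the star attracts matter just outside it. The integral is of order $\trho^{\,\gamma-1}$. For $\gamma>2$ and $\cK<0$ the left-hand side is negative near the surface, which contradicts $g_s>0$. Such a star can therefore end only at nonzero density and pressure. A similar sign-dependent obstruction was found at phase transitions in Eddington-inspired Born-Infeld gravity~\cite{Sham}.

Finally, the invariance~\eqref{criterion} concerns the boundary of the star and does not extend to other zeros of the pressure. Near the zero-density surface just considered, Eqs.~\eqref{key} and~\eqref{Wfluid} give $P_r:=T^r{}_r\simeq-\cJ v^2\alpha\trho$. At the center, $P_r=\cJ\tp>0$. For $\alpha>0$, the Horndeski-frame pressure thus has a zero inside the star, at a radius where $\tp$ is still positive.

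\section{The case of k-essence}\label{sec:k}

We now show that surfaces of the second kind occur in complete solutions. Take
\begin{align}
{\cal L}_{\rm grav}=\frac{\mpl^2}{2}R+G_2(X).
\end{align}
The condition $[\pi^{ab}]=0$ is the continuity of the extrinsic curvature, while $\pi_\phi=-\sqrt{-h}\,vG_{2X}$. Hence
\begin{align}
\cK=v^2G_{2XX}-G_{2X}.
\end{align}
This is minus the $(yy)$ component of the inverse acoustic metric $G_{2X}g^{\mu\nu}-G_{2XX}\phi^\mu\phi^\nu$. For a stable scalar field, $\cK<0$ means that the surface is timelike with respect to the propagation of scalar waves.

We use the static metric
\begin{align}
\D s^2=-e^{\nu}\D t^2+e^{\lambda}\D r^2+r^2(\D\theta^2+\sin^2\theta\,\D\varphi^2),
\end{align}
and denote $\D/\D r$ by a prime. Subscripts $c$ and $s$ refer to the center and the surface. Matter is a barotropic fluid at rest, with specific enthalpy $H$ defined by $\D\ln H=\D\tp/(\trho+\tp)$. Its equilibrium condition is
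\begin{align}
H\widetilde N={\rm const},\qquad \widetilde N:=\sqrt{-\widetilde g_{tt}}.
\label{Tolman}
\end{align}

\subsection{Interior and exterior solutions with shift symmetry}

Let $\Omega$ and $\Gamma$ depend only on $X$, and set $\phi=\mu t+\psi(r)$ with $\mu\neq0$. Then
\begin{align}
v^2=\mu^2e^{-\nu}-2X,\qquad \widetilde N^2=\Omega e^\nu-\mu^2\Gamma,
\label{v2}
\end{align}
and $\alpha=\partial_X\ln\widetilde N$. Equation~\eqref{Tolman} expresses $\tp$ in terms of $X$ and $\nu$, so we may define
\begin{align}
\Pi(X,\nu):=G_2+\cJ\tp.
\end{align}
By Eqs.~\eqref{key} and~\eqref{Wfluid}, the source of the Einstein equations is
\begin{align}
\mpl^2G^\mu{}_\nu=G_2\delta^\mu_\nu+\cJ\tT^\mu{}_\nu+j^\mu\phi_\nu,
\end{align}
where
\begin{align}
j^\mu&:=G_{2X}\phi^\mu-W^\mu\notag\\
&\phantom{:}=\Pi_X\phi^\mu-\cJ\Gamma(\trho+\tp)(U^\nu\phi_\nu)U^\mu.
\end{align}
The equation $G^r{}_t=0$ gives $\psi'\Pi_X=0$. The choice $\Pi_X=0$ is Branch II of Ref.~\cite{IIK}. On this branch the source is ${\rm diag}(-\epsilon,\Pi,\Pi,\Pi)$, with
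\begin{align}
\epsilon+\Pi=\cJ(\trho+\tp)\frac{\Omega e^\nu}{\widetilde N^2}=-2\frac{\partial\Pi}{\partial\nu}.
\end{align}
After $\Pi_X=0$ is solved for $X$, the interior problem is the Tolman-Oppenheimer-Volkoff (TOV) problem for an isotropic fluid with pressure $\Pi$ and density $\epsilon$. Reductions to an effective fluid are known for auxiliary-field theories~\cite{Delsate,FMC}, and the local determination of $X$ by matter for kinetic conformal couplings was noted in Ref.~\cite{BraxValageas}.

Conversely, a TOV solution of this fluid solves all the field equations provided that $v^2\geq0$ in Eq.~\eqref{v2}. The scalar equation $\nabla_\mu j^\mu=0$ holds because $j^\mu$ is static and has no spatial components.

Suppose that $G_2(X_*)=G_{2X}(X_*)=0$. The exterior is then the Schwarzschild metric with $X=X_*$~\cite{IIK}. The scalar junction condition is $[j^y]=0$, which holds identically. The extrinsic curvature is continuous if the mass function is continuous and $\Pi(r_s)=0$. At the surface we therefore have
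\begin{align}
\cJ\tp=-G_2(X_-),\quad P_r=-G_2(X_-)-v_-^2G_{2X}(X_-).
\label{BII}
\end{align}
These agree with Eqs.~\eqref{sumP} and~\eqref{sumPt}, and require no assumption on the sign of $\cK$.

\subsection{A shift-symmetric example}

Take the model used for the numerical solutions of Ref.~\cite{IIK},
\begin{align}
G_2=\frac{q\mpl^2}{4}(x-1)^2,\quad \Omega=e^{2\beta x},\quad \Gamma=0,
\end{align}
with $x:=X/X_*$ and $X_*>0$. For matter we choose the self-bound equation of state $\tp=(\trho-\rho_0)/(k-1)$, or equivalently
\begin{align}
\tp=\frac{\rho_0}{k}(H^k-1),\qquad \trho+\tp=\rho_0H^k,
\end{align}
continued to slightly negative pressure when necessary. Let $\xi:=2\beta\rho_0/(q\mpl^2)$, and fix $k$ and $\xi$ such that
\begin{align}
\xi\geq8,\qquad (k-6)\xi>2.
\label{range}
\end{align}

In terms of $z:=He^{\beta x}\propto e^{-\nu/2}$, we have
\begin{align}
\Pi=\frac{\beta\rho_0}{2\xi}(x-1)^2+\frac{\rho_0}{k}e^{4\beta x}\bigl(z^ke^{-k\beta x}-1\bigr).
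\end{align}
For $\beta\neq0$, the equation $\Pi_X=0$ is equivalent to
\begin{align}
x=1+\frac{\xi}{k}e^{4\beta x}\bigl\{(k-4)z^ke^{-k\beta x}+4\bigr\}.
\label{xeq}
\end{align}
Fix any central value $z_c>1$. Equation~\eqref{xeq} is regular at $\beta=0$, where its solution is $x_0(z)=1+\xi\{(k-4)z^k+4\}/k$. For small $|\beta|$, the implicit function theorem gives a solution $x(z)$ on a neighborhood of $[1,z_c]$, depending smoothly on $\beta$.

At $\beta=0$ the effective fluid coincides with the physical one. For a smooth increasing equation of state with positive density at zero pressure, every positive central pressure gives a regular TOV solution of finite radius~\cite{RendallSchmidt}. This solution obeys $e^{\nu_s-\nu_\infty}>1/9$~\cite{Buchdahl}. The zero of $\Pi$ at its surface is simple, so the solution persists for small $|\beta|$, with $z_s=1+O(\beta)$.

It remains to check that $v$ is real. Choose $\mu^2=2X_ce^{\nu_c}$, so that $v(0)=0$ and
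\begin{align}
v^2=2X_*z^2\left(\frac{x_c}{z_c^2}-\frac{x}{z^2}\right).
\end{align}
For $z\geq1$,
\begin{align}
z\frac{\D x_0}{\D z}-2x_0\geq(k-6)\xi-2>0.
\end{align}
Thus $x/z^2$ increases strictly with $z$, also for small $|\beta|$. As $z$ decreases outward, $v^2>0$ for $0<r\leq r_s$. Near the center $z_c-z\propto r^2$, so $v\propto r$ and the scalar field is regular. Outside the star, $x=1$ and $z^2\geq z_s^2e^{\nu_s-\nu_\infty}$. At $\beta=0$ this gives
\begin{align}
\inf_{r>r_s}\frac{x_cz^2}{z_c^2}>\frac{1+\xi}{9}\geq1,
\end{align}
and the strict inequality survives for small $|\beta|$. Hence $v^2>0$ in the whole exterior.

We conclude that \emph{for parameters obeying Eq.~\eqref{range}, any $z_c>1$, and all sufficiently small $\beta\neq0$, the model has a star with a regular center, a Schwarzschild exterior, and nonzero surface density.} From Eqs.~\eqref{BII} and~\eqref{xeq}, its surface values are
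\begin{align}
X_-&=(1+\xi)X_*,& \trho&=-T^t{}_t=\rho_0,\notag\\
\tp&=-\tfrac12\beta\xi\rho_0,& P_r&=-\beta\rho_0\left(\frac{\xi}{2}+\frac{v_-^2}{X_*}\right),
\end{align}
up to relative corrections of order $\beta$. For $q>0$ the surface is under tension. For $q<0$ the pressure is positive, but the scalar field is a ghost. The next example has neither drawback.

\subsection{An example with a canonical scalar field}

For $G_2=X$ we have $\cK=-1$, and for arbitrary $\Omega$ and $\Gamma$ the surface conditions are
\begin{align}
W=-[v],\quad P_n=\tfrac12[v^2],\quad \cJ\widetilde P_n=\tfrac12[v]^2.
\label{canonical}
\end{align}
Consider quark matter with the bag equation of state, $\trho=3\tp+4\cB$, for which $\tp=\cB(H^4-1)$. Take the coupling
\begin{align}
\Omega^2=1+\sigma\phi-\frac{\kappa X}{\cB},\qquad\Gamma=0,
\end{align}
where $\sigma$ and $\kappa$ are arbitrary positive constants. Then $W^\mu=-\kappa\phi^\mu$ and $Z=-\sigma\cB$. By Eq.~\eqref{key}, the interior equations describe Einstein gravity with two minimally coupled sources. One is a radiation fluid of pressure $p_R:=\Omega^2(\tp+\cB)$. The other is a scalar field with Lagrangian $(1+\kappa)X-V$, where $V:=\cB(1+\sigma\phi)$. Neither has a ghost or a gradient instability.

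We look for a solution with $\phi=\phi(r)$, $\phi(0)=0$, and central pressure $\tp_c>0$. The equations are $\phi'=e^{\lambda/2}v$ and
\begin{align}
p_R&=(\tp_c+\cB)e^{-2(\nu-\nu_c)},\label{pR}\\
v&=\frac{\sigma\cB}{(1+\kappa)r^2e^{\nu/2}}\int_0^r\bar r^2e^{(\nu+\lambda)/2}\D\bar r,\label{vint}\\
e^{-\lambda}&=1-\frac{1}{\mpl^2r}\int_0^r\bar r^2\epsilon\,\D\bar r,\label{lam}\\
\nu'&=\frac{e^\lambda-1}{r}+\frac{re^\lambda}{\mpl^2}\left\{F+\tfrac12(1+\kappa)^2v^2\right\},\label{nu}
\end{align}
where now
\begin{align}
\epsilon&:=3p_R+V+\tfrac12(1+\kappa)v^2,\\
F&:=p_R-V-\tfrac12\kappa(1+\kappa)v^2.
\end{align}
A regular solution exists near $r=0$ by the usual iteration of these integral equations. Equations~\eqref{canonical} reduce to $v_+=(1+\kappa)v_-$ and $F(r_s)=0$. Since $F(0)=\tp_c>0$, we must show that $F$ reaches zero.

Suppose instead that $F>0$ on the maximal interval $[0,r_1)$ on which the solution exists with $e^{-\lambda}>0$. Equation~\eqref{vint} gives $v>0$ for $r>0$, so $V\geq\cB$. Equations~\eqref{lam} and~\eqref{nu} give $\nu'>0$, so $p_R$ decreases. The inequality $F>0$ then bounds $V$ and $v$ from above and implies $p_R>\cB$. Hence $\epsilon$ is bounded, and so is $\nu$ by Eq.~\eqref{pR}.

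Because $\epsilon\geq\cB$, Eq.~\eqref{lam} forces $r_1$ to be finite. With all other variables bounded, the solution can end there only if $e^{-\lambda}\to0$. The derivative of $re^{-\lambda}$ is bounded, so $e^{-\lambda}\leq C(r_1-r)$ near $r_1$ for some constant $C$. Equation~\eqref{nu} then makes $\nu$ diverge, which is a contradiction. Thus $F$ has a first zero $r_s$, at which $e^{-\lambda}>0$.

For $r>r_s$, take the solution of the Einstein equations with a massless scalar field that has the same $\nu$, $\lambda$, and $\phi$ at $r_s$, and $v_+=(1+\kappa)v_-$. The condition $F(r_s)=0$ makes $\nu'$ continuous, so Eqs.~\eqref{junction} hold. The static spherical solutions of this system form the Fisher-Janis-Newman-Winicour family, which extends outward to an asymptotically flat region~\cite{JNW}. Since $\phi\geq0$ and $X\leq0$ everywhere, we have $\Omega\geq1$ and $\Omega(\Omega-X\Omega_X)=1+\sigma\phi-\kappa X/2\cB>0$. The change of frame is therefore regular on both sides.

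Inside the star, the pressures in the two frames are
\begin{align}
\Omega^2\tp=F+\tfrac12\kappa^2v^2,\qquad P_r=F+\tfrac12\kappa(\kappa+2)v^2.
\end{align}
We conclude that \emph{for all $\sigma>0$, $\kappa>0$, and $\tp_c>0$, there is an asymptotically flat star in which both pressures are strictly positive on $0\leq r\leq r_s$.} Its Jordan-frame surface density exceeds $4\cB$. It has no zero-pressure surface in either frame.

\section{Conclusions}\label{sec:concl}

We have obtained the surface conditions for a star disformally coupled to a Horndeski scalar field, with no assumption of symmetry. The pressures in the two frames are given by Eqs.~\eqref{sumP} and~\eqref{sumPt}. At a noncharacteristic surface across which the normal derivative of the scalar field does not reverse, they vanish together, and they do so exactly when that derivative is continuous. This extends the disformal invariance established in Ref.~\cite{IIK} to bodies of any shape and motion.

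Whether the density must vanish depends on the sign of $\cK$. For a perfect fluid with $v_-\alpha\neq0$, it must vanish if $\cK>0$ and the fluid cannot sustain tension. If $\cK<0$, as for a canonical scalar field, self-bound fluids end at positive pressure, and so do static, attracting spherical polytropes with $\gamma>2$. We have constructed stars with nonzero surface density and pressure in two models. In calculations of stellar structure with an $X$-dependent coupling, the condition $\tp=0$ should accordingly be replaced by Eq.~\eqref{fluid}.

We have not treated material surface layers, a degenerate $M_{hh}$, or jumps between different roots in theories with $G_5$. The jump of $\widetilde g_{\mu\nu}$ is an idealization of a transition on microscopic scales, whose structure lies outside the theory used here. We have also not examined the stability of the stars as a whole. Since the surface conditions hold for moving and deformed boundaries, they provide the boundary conditions needed to study oscillations and tidal response.

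\appendix

\section{Derivation of Eqs.~\eqref{evol}--\eqref{mom}}\label{app:structure}

The existence of a Lagrangian of first order in $y$ derivatives is a special case of a theorem in Ref.~\cite{Racsko}. We also need $\pi_A$ to be free of tangential derivatives of $\dot Q^A$, so we give a direct argument. It uses the standard Helmholtz conditions for variational equations (see, e.g., Ref.~\cite{AndersonDuchamp}).

The $E_A$ are the Euler-Lagrange expressions of $S_{\rm grav}$ restricted to Gaussian normal form, and are of second order. Write their linearization as
\begin{align}
\delta E_A=\bigl(L^{\mu\nu}_{AB}\partial_\mu\partial_\nu+L^\mu_{AB}\partial_\mu+L_{AB}\bigr)\delta Q^B,
\end{align}
with $L^{\mu\nu}_{AB}=L^{\nu\mu}_{AB}$. This operator is formally self-adjoint, which implies the off-shell identities
\begin{align}
L^{\mu\nu}_{AB}=L^{\mu\nu}_{BA},\qquad
L^\mu_{AB}+L^\mu_{BA}=2\partial_\nu L^{\mu\nu}_{AB}.
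\label{Helmholtz}
\end{align}
The left-hand side of the second identity contains no third derivatives. The coefficient of $\partial_y^3Q^C$ on its right-hand side must therefore vanish:
\begin{align}
\frac{\partial L^{\mu y}_{AB}}{\partial\ddot Q^C}=0.
\label{nothird}
\end{align}
For $\mu=y$, this says that $E_A$ is affine in $\ddot Q$, with a symmetric coefficient matrix that we call $-M_{AB}$. For $\mu=a$, it says that $\partial^2E_A/\partial(\partial_a\dot Q^B)\partial\ddot Q^C=0$. Thus $M_{AB}$ depends only on $\dot Q$ and the intrinsic data.

Next take the coefficient of $\ddot Q^C$ in the $\mu=y$ component of the second identity~\eqref{Helmholtz}. By Eq.~\eqref{nothird}, the term $\partial_aL^{ya}_{AB}$ does not contribute. With $M_{AB,C}:=\partial M_{AB}/\partial\dot Q^C$, the result is
\begin{align}
M_{AC,B}+M_{BC,A}=2M_{AB,C}.
\end{align}
Subtracting the same equation with $B$ and $C$ exchanged gives $M_{AB,C}=M_{AC,B}$. The variables $\dot h_{ab}$ are unrestricted and $v$ ranges over an interval, so the Poincar\'e lemma applies. Hence $M_{AB}$ is the Hessian, with respect to $\dot Q$, of a function $\Lambda$. With $\pi_A=\partial\Lambda/\partial\dot Q^A$, the sum $E_A+\partial_y\pi_A$ is free of $\ddot Q$. This proves Eq.~\eqref{evol}.

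Covariance gives the identity $\nabla_\nu\cG^\nu{}_\mu+{\cal F}_\phi\phi_\mu=0$, whose components are
\begin{align}
\partial_y\bigl(\sqrt{-h}\,\cG^y{}_a\bigr)&=2D_bE^b{}_a-E_\phi\phi_a,\label{Ba}\\
\partial_y\bigl(\sqrt{-h}\,\cG^y{}_y\bigr)&=-\dot Q^AE_A-\partial_a\bigl(\sqrt{-h}\,\cG^{ay}\bigr).\label{By}
\end{align}
We use the following observation. If the total $y$ derivative of a local expression contains at most one $y$ derivative of each field, then the expression itself depends only on the intrinsic data. This follows by inspecting its highest $y$ derivative.

By Eqs.~\eqref{evol} and~\eqref{Ba}, the observation applies to $\sqrt{-h}\,\cG^y{}_a-\pi_\phi\phi_a+2D_b\pi^b{}_a$. This proves Eq.~\eqref{mom}, and shows that $\cG^{ay}$ is free of $\ddot Q$. By Eqs.~\eqref{evol} and~\eqref{By}, it then applies to $\sqrt{-h}\,\cG^y{}_y-\dot Q^A\pi_A+\Lambda$. The resulting function of the intrinsic data can be absorbed into $\Lambda$ without changing $\pi_A$. This proves Eq.~\eqref{ham}.

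\section{Behavior near a surface of zero density}\label{app:smooth}

Here we derive Eq.~\eqref{smooth}. The star is static and spherical, with $\phi=\mu t+\psi(y)$, where $\mu=0$ unless the theory is shift symmetric. Since $\trho$ and $\tp$ tend to zero, Eq.~\eqref{criterion} shows that $\dot Q^A$ is continuous. The matrix $M_{AB}$ is invertible, so the exterior vacuum solution can be continued a short distance into $y<0$. We denote this continuation by a hat.

Inside the star, Eqs.~\eqref{eom} and~\eqref{evol} give
\begin{align}
\partial_y\pi^{ab}&=R^{ab}+\tfrac12\sqrt{-h}\,T^{ab},\notag\\
\partial_y\bigl(\pi_\phi+\sqrt{-h}\,W^y\bigr)&=R_\phi+\sqrt{-h}\,Z.
\end{align}
The right-hand sides tend to their vacuum values as $y\to-0$. Therefore $Q-\hat Q$ and $\pi^{ab}-\hat\pi^{ab}$ are $o(y)$, while $\pi_\phi-\hat\pi_\phi=-\sqrt{-h}\,W^y+o(y)$.

The $(\phi\phi)$ element of $M^{-1}$ is $1/(\sqrt{-h}\,\cK)$, and Eq.~\eqref{Wfluid} gives $W^y=\cJ v\alpha\trho+o(\trho)$. The inverse function theorem then yields
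\begin{align}
v-\hat v=-\frac{\cJ v\alpha}{\cK}\trho+o(\trho)+o(y).
\end{align}
At fixed $Q$ we have $\partial\ln\widetilde N/\partial v=-v\alpha$, so that
\begin{align}
\ln\frac{\widetilde N}{\widetilde N_s}=g_sy+\frac{\cJ v^2\alpha^2}{\cK}\trho+o(\trho)+o(y).
\end{align}
By Eq.~\eqref{Tolman}, the left-hand side equals $-\int_0^{\tp}\D\tp/(\trho+\tp)$. This gives Eq.~\eqref{smooth}.

\end{document}
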